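\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Dh}{D_{\mathrm H}}
\newcommand{\Jh}{J_{\mathrm H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[A short proof of the Heisenberg coarea formula]{A short proof of the coarea formula on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
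Antonelli and Young recently established the coarea formula for Lipschitz maps from the Heisenberg group $\HH_n$ to $\R^{2n}$. We give a short proof of their theorem in which the only result quoted from subriemannian geometry is Pansu's differentiability theorem.

The fibers of these maps can be very irregular, and we avoid studying them. Since Hausdorff content is upper semicontinuous, it is enough to bound from below the content of the fibers of a smooth map. We do this by mollifying the map along the center and following its fibers with a horizontal flow. Cartan's formula and Plancherel's theorem control the average distortion of the flow. An appendix extends the formula to Lipschitz maps $\HH_n\to\R^k$ for all $1\le k\le 2n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The coarea formula}
For a Lipschitz map between Euclidean spaces, integrating the Hausdorff measures of the fibers gives the integral of the Jacobian \cite[Section 3.2]{Federer}. For Lipschitz maps between Carnot groups, Magnani showed that the first quantity is at most the second \cite{MagnaniIneq}, and he later obtained an equality for maps from the Heisenberg group $\HH_n$ to $\R^k$ with $k\le n$ \cite{MagnaniArea}. For $k=2n$, the equality was first proved under extra regularity assumptions \cite{Kozhevnikov,MST}, and then for all Lipschitz maps by Antonelli and Young \cite{AY}. Related results in other Carnot groups can be found in \cite{Corni,JNGV}.

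The purpose of this paper is to give a simpler proof of the theorem of Antonelli and Young. In the statement, $\Jh f=\det\Dh f$ is the determinant of the horizontal differential. The Hausdorff measures are normalized so that $\cH^{2n+2}$ is Lebesgue measure in exponential coordinates and $\cH^2$ is Euclidean length on the center. The remaining notation is explained in Section~\ref{sec:prel}.

\begin{thm}[{\cite[Theorem 1.1]{AY}}]\label{thm:main}
Equip $\HH_n$ with any left-invariant homogeneous distance. If $f\from\HH_n\to\R^{2n}$ is Lipschitz and $U\subset\HH_n$ is measurable, then
\[
\int_U|\Jh f|\ud\cH^{2n+2}=\int_{\R^{2n}}\cH^2(f^{-1}(w)\cap U)\ud\cL^{2n}(w).
\]
\end{thm}

The theorem is difficult because individual fibers behave badly. Even when $\Dh f$ is continuous and invertible, an arc of a fiber may have zero or infinite $\cH^2$ measure \cite{Kozhevnikov}; see also \cite{AYVertical}. The proof in \cite{AY} starts from Kozhevnikov's expression for this measure in terms of the symplectic area of the projected arc. It develops a criterion for the existence of the area of a rough curve, and verifies the criterion on almost every fiber by means of the Dorronsoro theorem of F\"assler and Orponen \cite{FO}.

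We work instead with the Hausdorff content $\cH^2_\infty$, through the quantity
\[
M(f,K)=\int_{\R^{2n}}\cH^2_\infty(f^{-1}(w)\cap K)\ud w.
\]
Lower bounds for $M$ pass to uniform limits, so we only need to look at fibers of smooth maps. Let $\pi\from\HH_n\to\R^{2n}$ be the projection along the center. The proof has three parts.

\begin{enumerate}
\item By differentiation and covering arguments, Theorem~\ref{thm:main} follows from one inequality: if $g$ is smooth, compactly supported, and $\eta$--Lipschitz with $\eta$ small, then
\[
M(\pi+g,K)\ge(1-C\eta)|K|-C\int_{\HH_n}\|\Dh g\|^2
\]
for all compact sets $K$ (Sections~\ref{sec:reduction} and~\ref{sec:density}).

\item Let $g_t$ be the mollification of $g$ at scale $t$ along the center, whose generator we call $Z$. A horizontal flow carries the fibers of $\pi+g$ to those of $\pi+g_t$. If length along a fiber is measured by the contact form, then the flow changes length at a rate of at most $C|\partial_tg_t||Zg_t|$. By Plancherel's theorem, the integral of this rate over space and time is at most $C\int\|\Dh g\|^2$ (Sections~\ref{sec:smoothing} and~\ref{sec:flow}).

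\item We weight each length element of a fiber of $\pi+g$ by the least length it has during the flow. By (2), little mass is lost on average. A set of diameter $r$ has weighted length at most $(1+C\eta)r^2$, because at time $r^2$ the flow has moved it very little and the fibers have become nearly straight at scale $r$. This bounds the content from below (Section~\ref{sec:conclusion}).
\end{enumerate}

Besides classical real analysis and calculus, we use only Pansu's theorem. In particular, we need no structure theory or area formula for rough fibers, no dyadic decomposition, no Whitney extension, and no Dorronsoro theorem. Magnani's inequality is reproved along the way. On the other hand, our argument does not recover the results of \cite{AY} on the area of H\"older curves.

\subsection{Maps to \texorpdfstring{$\R^k$}{Rk}}\label{sec:intro-k}
The same flow handles targets of lower dimension. Let $1\le k\le 2n$ and $s=2n+2-k$. If $P\subset\R^{2n}$ is a subspace of codimension $k$, then on the subgroup $\pi^{-1}(P)$ the measure $\cH^s$ is a constant $c(P)$ times Lebesgue measure. For a linear map $L\from\R^{2n}\to\R^k$, set $\cJ(L)=c(\ker L)\sqrt{\det LL^{T}}$ if $L$ is surjective, and $\cJ(L)=0$ otherwise. Up to normalization, this is the coarea factor of \cite{MagnaniIneq}.

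\begin{thm}\label{thm:k}
Equip $\HH_n$ with any left-invariant homogeneous distance, and let $1\le k\le2n$. If $f\from\HH_n\to\R^k$ is Lipschitz and $U\subset\HH_n$ is measurable, then
\[
\int_U\cJ(\Dh f)\ud\cH^{2n+2}=\int_{\R^k}\cH^{2n+2-k}(f^{-1}(y)\cap U)\ud\cL^k(y).
\]
\end{thm}

The range $n<k<2n$ is left open in \cite{AY}, and we know of no earlier proof in that range. We prove Theorem~\ref{thm:k} in Appendix~\ref{app:k}, which is not needed for Theorem~\ref{thm:main}.

\subsection{Sources of the ideas}
The closest earlier work is \cite{AY}. From it we take the plan of computing a density, and the insight that the error on a fiber is a symplectic area whose average is controlled by an $L_2$ square function. The link between measure and area goes back to \cite{Kozhevnikov}. Our upper bound is a version of the blow-up argument of \cite{MagnaniIneq}. The parameterization of smooth fibers by the contact form is the starting point of \cite{MST}, and our flow is an instance of Moser's method \cite{Moser}. The $L_2$ bound in Lemma~\ref{lem:smoothing} is a form of the classical subelliptic estimate of order $\frac12$, and of the Hilbertian vertical versus horizontal inequality of Austin, Naor, and Tessera \cite{ANT}. Lafforgue and Naor \cite{LN} generalized that inequality, also by smoothing along the center. We include a proof, which is the usual proof of the uncertainty principle.

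\section{Preliminaries}\label{sec:prel}

\subsection{The Heisenberg group and notation}
We write $\HH=\HH_n=\R^{2n}\times\R$, with points $p=(\pi(p),z(p))$, coordinates $\pi=(x_1,y_1,\dots,x_n,y_n)$, and product
\[
(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12\omega(v,v')\big),\qquad \omega=\sum_{i=1}^n\dd x_i\wedge\dd y_i.
\]
The center consists of the elements $Z^t=(0,t)$, and the dilations are $S_r(v,z)=(rv,r^2z)$. We fix a continuous left-invariant distance $d$ with $d(S_rp,S_rq)=rd(p,q)$. Multiplying $d$ by a constant does not affect our theorems, so we assume that $d(\zero,Z^1)=1$. The letter $C$ and the symbols $\lesssim$, $\approx$, $O(\cdot)$ refer to constants that depend only on $n$ and $d$ and may change from line to line. By homogeneity,
\begin{equation}\label{eq:dist}
d(Z^t,Z^{t'})=\sqrt{|t-t'|},\qquad d(\zero,p)\approx|\pi(p)|+\sqrt{|z(p)|}.
\end{equation}

Let $B_r(p)$ be the closed ball, and let $|U|$ be the Lebesgue measure of $U\subset\HH$. Since $|B_r(p)|=r^{2n+2}|B_1(\zero)|$, the Vitali covering theorem and the Lebesgue differentiation theorem hold in $\HH$ \cite[Chapter 1]{Heinonen}. Pansu's theorem \cite{Pansu} says that if $f\from\HH\to\R^k$ is Lipschitz, then for almost every $p$ there is a linear map $\Dh f_p\from\R^{2n}\to\R^k$ with
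\begin{equation}\label{eq:pansu}
f(pq)=f(p)+\Dh f_p(\pi(q))+o(d(\zero,q))\qquad\text{as }q\to\zero.
\end{equation}
We write $Df_p=\Dh f_p\circ\pi$, and note that $\|\Dh f_p\|\lesssim\Lip(f)$.

The left-invariant vector fields and the left-invariant contact form are
\begin{gather*}
X_i=\partial_{x_i}-\tfrac12y_i\partial_z,\qquad Y_i=\partial_{y_i}+\tfrac12x_i\partial_z,\qquad Z=\partial_z,\\
\theta=\dd z-\tfrac12\sum_{i=1}^n(x_i\ud y_i-y_i\ud x_i),\qquad \dd\theta=-\pi^*\omega.
\end{gather*}
A tangent vector $V$ is determined by $\dd\pi(V)$ and $\theta(V)$, and it is \emph{horizontal} if $\theta(V)=0$. If $h$ is smooth, then $\Dh h$ has columns $X_ih,Y_ih$, and
\begin{equation}\label{eq:dh}
\dd h(V)=\Dh h\,\dd\pi(V)+\theta(V)\,Zh.
\end{equation}

\subsection{Hausdorff content of fibers}\label{sec:content}
For $0<\delta\le\infty$, let $\cH^2_\delta(E)$ be the infimum of $\sum_i(\diam E_i)^2$ over all countable covers of $E$ by open sets of diameter less than $\delta$. By \eqref{eq:dist}, the measure $\cH^2=\sup_\delta\cH^2_\delta$ has the normalization used in Theorem~\ref{thm:main}. Intersecting a cover with a small neighborhood of $E$ shows that
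\begin{equation}\label{eq:small}
\cH^2_\delta(E)=\cH^2_\infty(E)\le(\diam E)^2\qquad\text{if }\diam E<\delta.
\end{equation}
For a compact set $K\subset\HH$ and a continuous map $f\from K\to\R^{2n}$, let
\[
M(f,K)=\int_{\R^{2n}}\cH^2_\infty(f^{-1}(w)\cap K)\ud w.
\]
The next lemma shows in particular that the integrand is Borel.

\begin{lemma}\label{lem:usc}
For $0<\delta\le\infty$, the function $w\mapsto\cH^2_\delta(f^{-1}(w)\cap K)$ is upper semicontinuous. If continuous maps $f_j$ converge to $f$ uniformly on $K$, then
\[
\limsup_{j\to\infty}M(f_j,K)\le M(f,K).
\]
\end{lemma}
\begin{proof}
Let $w_j\to w$, and take an open cover of $f^{-1}(w)\cap K$. The uncovered part of $K$ is compact, so $|f-w|$ has a positive lower bound there. Thus the same sets cover $f_j^{-1}(w_j)\cap K$ for large $j$, and
\[
\limsup_{j\to\infty}\cH^2_\delta(f_j^{-1}(w_j)\cap K)\le\cH^2_\delta(f^{-1}(w)\cap K).
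\]
The case $f_j=f$ is the first claim. For the second, take $w_j=w$ and $\delta=\infty$ and use the reverse Fatou lemma. It applies because the integrands are at most $(\diam K)^2$ and vanish outside a fixed bounded set.
\end{proof}

If $f$ is Lipschitz and $B$ is a ball of radius $r$, then $f(B)$ lies in a ball of radius $\Lip(f)r$, so \eqref{eq:small} gives
\begin{equation}\label{eq:crude}
M(f,B)\lesssim\Lip(f)^{2n}|B|.
\end{equation}

\subsection{Fibers of smooth maps}\label{sec:smooth}
Let $h\from\HH\to\R^{2n}$ be smooth with $\Jh h>0$. By \eqref{eq:dh}, $h$ is a submersion, and its fibers are $1$--manifolds tangent to the vector field $W$ given by
\begin{equation}\label{eq:W}
\theta(W)=1,\qquad\dd\pi(W)=-(\Dh h)^{-1}Zh.
\end{equation}
Define the measures $\lambda_{h,w}(E)=\int_{E\cap h^{-1}(w)}|\theta|$. Again by \eqref{eq:dh}, the form $\dd h_1\wedge\dots\wedge\dd h_{2n}\wedge\theta$ is $\Jh h$ times the Euclidean volume form. Fubini's theorem, in local coordinates in which $h$ is a projection, therefore gives
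\begin{equation}\label{eq:fubini}
\int_{\R^{2n}}\int\psi\ud\lambda_{h,w}\ud w=\int_\HH\psi\,\Jh h
\end{equation}
for every Borel function $\psi\ge0$, the inner integral being Borel in $w$.

We will compare $\lambda_{h,w}$ with squared diameter at a scale where the fibers are nearly straight.

\begin{lemma}\label{lem:one-scale}
Let $\epsilon>0$ be sufficiently small, depending on $n$ and $d$, and let $r>0$. Let $h=\pi+u$, where $u$ is smooth and $\epsilon$--Lipschitz and $|Zu|\le\epsilon/r$. Let $E\subset h^{-1}(w)$ be compact.
\begin{enumerate}
\item If $E\subset B_r(p)$, then $\lambda_{h,w}(E)\le(1+C\epsilon)\cL^1(z(p^{-1}E))$.
\item If $\diam E\le r$, then $\lambda_{h,w}(E)\le(1+C\epsilon)r^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Dh h=\id+O(\epsilon)$, so $\Jh h>0$. Left translations preserve $d$, $Z$, and $\theta$ and change $\pi$ by a constant, so in (1) we may assume that $p=\zero$. Then $E$ lies in a cylinder $\{|\pi|\le Cr\}$. On this cylinder,
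\[
\partial_{x_i}u=X_iu+\tfrac12y_iZu=O(\epsilon),\qquad\partial_{y_i}u=Y_iu-\tfrac12x_iZu=O(\epsilon).
\]
Each slice $\{z=\mathrm{const}\}$ of the cylinder is convex, so $u$ is a Euclidean contraction on it and $h$ is injective on it. It follows that $z$ is injective on $E$. Moreover, by \eqref{eq:W},
\[
\dd z(W)=1+\tfrac12\omega(\pi,\dd\pi(W))=1+O(\epsilon)
\]
on the cylinder. Hence $\int_E|\theta|\le(1+C\epsilon)\int_E|\dd z|=(1+C\epsilon)\cL^1(z(E))$.

For (2), we may assume that $\zero\in E$. Each $q\in E$ satisfies $|\pi(q)|=|u(q)-u(\zero)|\le\epsilon r$, so $d(q,Z^{z(q)})\lesssim\epsilon r$. For $q,q'\in E$, the triangle inequality now gives
\[
\sqrt{|z(q)-z(q')|}=d(Z^{z(q)},Z^{z(q')})\le(1+C\epsilon)r.
\]
Thus $\cL^1(z(E))\le(1+C\epsilon)r^2$, and we conclude by (1).
\end{proof}

\section{Reduction to a density statement}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:main} from the following proposition, which is proved in Section~\ref{sec:density}.

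\begin{prop}\label{prop:density}
If $f\from\HH\to\R^{2n}$ is Lipschitz, then for almost every $p\in\HH$,
\[
\lim_{r\to0}\frac{M(f,B_r(p))}{|B_r(p)|}=|\Jh f(p)|.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu(U)=\int\cH^2(f^{-1}(w)\cap U)\ud w$. By Lemma~\ref{lem:usc}, the integrand is Borel when $U$ is compact, and hence when $U$ is $\sigma$--compact.

Suppose first that $U$ is bounded and open, and let $\epsilon,\delta>0$. By Proposition~\ref{prop:density} and the theorems of Lebesgue and Vitali, there are disjoint balls $D_i\subset U$ of diameter less than $\delta$ that cover $U$ up to a null set and satisfy
\[
\Big|M(f,D_i)-\int_{D_i}|\Jh f|\Big|\le\epsilon|D_i|.
\]
Since $\cH^2\ge\cH^2_\infty$,
\[
\mu(U)\ge\sum_i\mu(D_i)\ge\sum_iM(f,D_i)\ge\int_U|\Jh f|-\epsilon|U|.
\]
For the opposite bound, cover the remaining null set by balls $D_i'$ of diameter less than $\delta$ with $\sum_i|D_i'|<\epsilon$. If $K\subset U$ is compact, then by \eqref{eq:small} and \eqref{eq:crude},
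\begin{align*}
\int_{\R^{2n}}\cH^2_\delta(f^{-1}(w)\cap K)\ud w&\le\sum_iM(f,D_i)+\sum_iM(f,D_i')\\
&\le\int_U|\Jh f|+\epsilon|U|+C\Lip(f)^{2n}\epsilon.
\end{align*}
We let $\epsilon\to0$, then $\delta\to0$, and then let $K$ increase to $U$. This gives $\mu(U)=\int_U|\Jh f|$.

A compact set is the difference of two nested bounded open sets, so the formula holds for compact sets, and by monotone convergence for $\sigma$--compact sets. A null set $N$ lies in open sets $U_j$ with $|U_j|\to0$, and then $\mu(U_j)\to0$. Therefore $\cH^2(f^{-1}(w)\cap N)=0$ for almost every $w$. Every measurable set is the union of a $\sigma$--compact set and a null set, so the theorem follows, together with the measurability of the integrand.
\end{proof}

\section{The density of the content of fibers}\label{sec:density}

The following estimate for smooth maps is the core of the paper. We prove it in Section~\ref{sec:key}, and use it here to prove Proposition~\ref{prop:density}.

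\begin{prop}\label{prop:key}
There is an $\eta_0>0$ such that if $0<\eta\le\eta_0$ and $g\from\HH\to\R^{2n}$ is smooth, compactly supported, and $\eta$--Lipschitz, then for every compact $K\subset\HH$,
\[
M(\pi+g,K)\ge(1-C\eta)|K|-C\int_\HH\|\Dh g\|^2.
\]
\end{prop}

The constants do not depend on higher derivatives of $g$, so semicontinuity lets us remove the smoothness assumption.

\begin{cor}\label{cor:rough}
Let $K$ be a compact subset of a ball $B$, and let $g\from K\to\R^{2n}$ be $\eta$--Lipschitz, with $\eta$ sufficiently small. Then
\[
M(\pi+g,K)\ge|K|-C\eta|B|.
\]
\end{cor}
\begin{proof}
Let $B=B_r(p)$. Adding a constant to $g$ does not change $M$, so we may assume that $g$ vanishes at a point of $K$. Extend each component of $g$ to an $\eta$--Lipschitz function on $\HH$ by McShane's formula. Then $|g|\lesssim\eta r$ on $B_{2r}(p)$. Let $\chi\from\HH\to[0,1]$ be an $r^{-1}$--Lipschitz function that equals $1$ on $B$ and vanishes outside $B_{2r}(p)$, so that $\chi g$ is $C\eta$--Lipschitz.

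Let $\rho_j$ be smooth probability densities on $\HH$ whose supports shrink to $\zero$, and let $u_j(q)=\int\rho_j(a)(\chi g)(aq)\ud a$. These maps are smooth, converge to $g$ uniformly on $K$, and are supported in $B_{3r}(p)$ for large $j$. They are $C\eta$--Lipschitz because left translations are isometries. Hence $\int\|\Dh u_j\|^2\lesssim\eta^2|B|$, and Proposition~\ref{prop:key} gives $M(\pi+u_j,K)\ge|K|-C\eta|B|$. We conclude by Lemma~\ref{lem:usc}.
\end{proof}

To apply the corollary, we need a standard consequence of differentiability; compare \cite[3.2.2]{Federer}.

\begin{lemma}\label{lem:pieces}
Let $f\from\HH\to\R^k$ be Lipschitz. For almost every $p$ and every $\eta>0$, there is a closed set $A$ of density $1$ at $p$ on which $f-Df_p$ is $\eta$--Lipschitz.
\end{lemma}
\begin{proof}
For a rational $k\times2n$ matrix $L$ and rational $\epsilon,\delta>0$, let $A(L,\epsilon,\delta)$ be the closed set of points $p$ such that
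\[
|f(pq)-f(p)-L\pi(q)|\le\epsilon\,d(\zero,q)\qquad\text{for all }q\in B_\delta(\zero).
\]
There are countably many such sets, so almost every $p$ satisfies \eqref{eq:pansu} and is a density point of each one that contains it. Given such a $p$, choose $\epsilon\le\eta/2$ and $L$ with $\Lip(Df_p-L\pi)<\epsilon$. By \eqref{eq:pansu}, $p\in A(L,\epsilon,\delta)$ for some $\delta$. On $A=A(L,\epsilon,\delta)\cap B_{\delta/2}(p)$ the map $f-L\pi$ is $\epsilon$--Lipschitz, so $f-Df_p$ is $\eta$--Lipschitz there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $p$ be as in Lemma~\ref{lem:pieces}, and let $L=\Dh f_p$. As $r\to0$, the maps $F_r(q)=r^{-1}(f(pS_r(q))-f(p))$ converge to $L\pi$ uniformly on $B_1(\zero)$. By scaling, $M(f,B_r(p))=r^{2n+2}M(F_r,B_1(\zero))$. Thus Lemma~\ref{lem:usc} gives
\[
\limsup_{r\to0}\frac{M(f,B_r(p))}{|B_r(p)|}\le\frac{M(L\pi,B_1(\zero))}{|B_1(\zero)|}\le|\det L|.
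\]
To see the last inequality, note that if $L$ is singular, then almost every fiber of $L\pi$ is empty. Otherwise the fibers are vertical lines, on which $\cH^2_\infty\le\cH^2=\cL^1$, and Fubini's theorem applies.

For the lower bound, we may assume that $L$ is invertible. Then $f=L(\pi+g)$ with $g=L^{-1}(f-Df_p)$. Given a small $\eta>0$, Lemma~\ref{lem:pieces} provides a closed set $A$ of density $1$ at $p$ on which $g$ is $\eta$--Lipschitz. For $B=B_r(p)$, a change of variables in the target and Corollary~\ref{cor:rough} give
\[
M(f,B)\ge|\det L|\,M(\pi+g,A\cap B)\ge|\det L|\big(|A\cap B|-C\eta|B|\big).
\]
We divide by $|B|$, let $r\to0$, and then let $\eta\to0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Throughout this section, $g$ is smooth, compactly supported, and $\eta$--Lipschitz, $\eta$ is sufficiently small, and $f=\pi+g$.

\subsection{Smoothing along the center}\label{sec:smoothing}
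Fix, once and for all, a nonnegative $\phi\in C_c^\infty(\R)$ with integral $1$. For $t\ge0$, let
\[
g_t(p)=\int_\R g(pZ^{t\tau})\phi(\tau)\ud\tau,\qquad f_t=\pi+g_t.
\]
Then $g_0=g$, and $g_t(p)$ is smooth in $(p,t)$ up to $t=0$. Each $g_t$ is $\eta$--Lipschitz, since multiplication by a central element is an isometry.

\begin{lemma}\label{lem:smoothing}
We have
\begin{equation}\label{eq:sup}
|\partial_tg_t|+|Zg_t|\lesssim\frac{\eta}{\sqrt t}\qquad\text{for }t>0,
\end{equation}
and
\begin{equation}\label{eq:L2}
\int_0^\infty\!\int_\HH\big(|\partial_tg_t|^2+|Zg_t|^2\big)\ud p\ud t\lesssim\int_\HH\|\Dh g\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Both $Zg_t$ and $\partial_tg_t$ have the form
\[
G_t(p)=\int_\R(Zg)(pZ^{t\tau})\psi(\tau)\ud\tau=-\frac1t\int_\R\big(g(pZ^{t\tau})-g(p)\big)\psi'(\tau)\ud\tau,
\]
with $\psi(\tau)=\phi(\tau)$ and $\psi(\tau)=\tau\phi(\tau)$, respectively. Since $|g(pZ^{t\tau})-g(p)|\le\eta\sqrt{t|\tau|}$, the second expression gives \eqref{eq:sup}.

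Let $\hat g(v,\xi)=\int g(v,z)e^{-i\xi z}\ud z$. The first expression gives $\hat G_t(v,\xi)=i\xi\hat\psi(-t\xi)\hat g(v,\xi)$. Since $\int_0^\infty\xi^2|\hat\psi(-t\xi)|^2\ud t\le|\xi|\|\hat\psi\|_2^2$, Plancherel's theorem yields
\[
\int_0^\infty\!\int_\HH|G_t|^2\ud p\ud t\lesssim\int_\R|\xi|\,\|\hat g(\cdot,\xi)\|_2^2\ud\xi.
\]
For fixed $\xi$, the fields $X_1$ and $Y_1$ transform into the operators $\hat X=\partial_{x_1}-\frac i2\xi y_1$ and $\hat Y=\partial_{y_1}+\frac i2\xi x_1$. These are skew-symmetric on $C_c^\infty(\R^{2n})$, and $\hat X\hat Y-\hat Y\hat X=i\xi$. So $u=\hat g(\cdot,\xi)$ satisfies
\[
|\xi|\,\|u\|_2^2=\big|\langle\hat Xu,\hat Yu\rangle-\langle\hat Yu,\hat Xu\rangle\big|\le\|\hat Xu\|_2^2+\|\hat Yu\|_2^2.
\]
By Plancherel's theorem, the integral of the right side over $\xi$ is a constant times $\int_\HH(|X_1g|^2+|Y_1g|^2)$. This proves \eqref{eq:L2}.
\end{proof}

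\subsection{A horizontal flow}\label{sec:flow}
Since $\Dh f_t=\id+O(\eta)$, we have $\|(\Dh f_t)^{-1}\|\le2$ and $\Jh f_t=1+O(\eta)$. Thus Section~\ref{sec:smooth} applies to $f_t$, and we write $\lambda_{t,w}=\lambda_{f_t,w}$. Define vector fields $V_t$ and $W_t$ by
\begin{equation}\label{eq:VW}
\begin{aligned}
\theta(V_t)&=0,&\qquad\dd\pi(V_t)&=-(\Dh f_t)^{-1}\partial_tg_t,\\
\theta(W_t)&=1,&\qquad\dd\pi(W_t)&=-(\Dh f_t)^{-1}Zg_t.
\end{aligned}
\end{equation}
As in \eqref{eq:W}, $W_t$ is tangent to the fibers of $f_t$. The field $V_t$ is smooth in $(p,t)$, and for $t$ in a bounded interval it vanishes outside a fixed compact set. It therefore generates diffeomorphisms $\Phi_t$ of $\HH$, for all $t\ge0$, with $\Phi_0=\id$ and $\partial_t\Phi_t=V_t\circ\Phi_t$.

\begin{lemma}\label{lem:flow}
For all $t\ge0$ and $p\in\HH$,
\[
f_t(\Phi_t(p))=f(p)\qquad\text{and}\qquad d(p,\Phi_t(p))\lesssim\eta\sqrt t.
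\]
\end{lemma}
\begin{proof}
By \eqref{eq:dh} and \eqref{eq:VW}, $\partial_tf_t+\dd f_t(V_t)=0$, so $f_t(\Phi_t(p))$ is independent of $t$. The curve $\tau\mapsto p^{-1}\Phi_\tau(p)$, $0\le\tau\le t$, is horizontal and starts at $\zero$. By \eqref{eq:sup}, its projection to $\R^{2n}$ has length $\ell\lesssim\eta\sqrt t$. Along the curve, $|\pi|\le\ell$ and $\dd z=\frac12\omega(\pi,\dd\pi)$, so $|z|\le\ell^2$. The distance bound now follows from \eqref{eq:dist}.
\end{proof}

Next we find a measure on each fiber of $f$ that is dominated by the length measure at every time, and that keeps most of its mass on average.

\begin{lemma}\label{lem:weight}
There is a Borel function $m\from\HH\to[0,1]$ such that the measures $\nu_w=m\lambda_{0,w}$ satisfy
\begin{equation}\label{eq:dominated}
\nu_w(E)\le\lambda_{t,w}(\Phi_t(E))
\end{equation}
for all $w\in\R^{2n}$, $t\ge0$, and Borel sets $E$, and
\begin{equation}\label{eq:mass}
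\int_{\R^{2n}}\nu_w(K)\ud w\ge(1-C\eta)|K|-C\int_\HH\|\Dh g\|^2
\end{equation}
for all compact sets $K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flow}, $\Phi_t$ maps $f^{-1}(w)$ diffeomorphically onto $f_t^{-1}(w)$. Hence
\[
\dd\Phi_t(W_0)=m_t\cdot(W_t\circ\Phi_t),\qquad\text{where }m_t=(\Phi_t^*\theta)(W_0).
\]
The function $m_t(p)$ is smooth in $(p,t)$ and never vanishes, and $m_0=1$, so it is positive. Changing variables on a fiber, we get
\begin{equation}\label{eq:change}
\int(\psi\circ\Phi_t)\,m_t\ud\lambda_{0,w}=\int\psi\ud\lambda_{t,w}
\end{equation}
for Borel $\psi\ge0$. Let $m=\inf_{t\ge0}m_t$. This function is upper semicontinuous, and \eqref{eq:change} implies \eqref{eq:dominated}.

Because $\theta(V_t)=0$, Cartan's formula reads $\partial_t\Phi_t^*\theta=\Phi_t^*(\iota_{V_t}\dd\theta)$. Evaluating it on $W_0$ gives
\[
\partial_tm_t=(\kappa_t\circ\Phi_t)\,m_t,\qquad\text{where }\kappa_t=\dd\theta(V_t,W_t)=-\omega(\dd\pi(V_t),\dd\pi(W_t)).
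\]
Now $m\ge1-\int_0^\infty|\partial_tm_t|\ud t$, so \eqref{eq:change} with $\psi=|\kappa_t|$ gives
\[
\nu_w(K)\ge\lambda_{0,w}(K)-\int_0^\infty\!\int|\kappa_t|\ud\lambda_{t,w}\ud t.
\]
We integrate over $w$ and apply \eqref{eq:fubini} to each $f_t$ to obtain
\[
\int_{\R^{2n}}\nu_w(K)\ud w\ge\int_K\Jh f-\int_0^\infty\!\int_\HH|\kappa_t|\,\Jh f_t\ud p\ud t.
\]
Here $\Jh f_t=1+O(\eta)$, and $|\kappa_t|\le4|\partial_tg_t||Zg_t|$ by \eqref{eq:VW}. So \eqref{eq:mass} follows from \eqref{eq:L2}.
\end{proof}

\subsection{The lower bound on the content}\label{sec:conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $r>0$, let $E\subset f^{-1}(w)$ be a compact set of diameter at most $r$, and let $t=r^2$. By Lemma~\ref{lem:flow}, $\Phi_t(E)$ is a compact subset of $f_t^{-1}(w)$ of diameter at most $r'=(1+C\eta)r$. By \eqref{eq:sup}, $|Zg_t|\lesssim\eta/r'$. So Lemma~\ref{lem:one-scale} applies to $f_t$ at scale $r'$, with $\epsilon=C\eta$. Together with \eqref{eq:dominated}, it gives
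\[
\nu_w(E)\le\lambda_{t,w}(\Phi_t(E))\le(1+C\eta)r^2.
\]
Given a cover of $f^{-1}(w)\cap K$ by bounded open sets $E_i$, we apply this to the sets $\overline{E_i}\cap f^{-1}(w)$ and sum over $i$. Taking the infimum over covers, we find
\[
\nu_w(K)\le(1+C\eta)\,\cH^2_\infty(f^{-1}(w)\cap K).
\]
Integrating over $w$ and using \eqref{eq:mass} proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{The coarea formula for maps to \texorpdfstring{$\R^k$}{Rk}}\label{app:k}

In this appendix we prove Theorem~\ref{thm:k}. Let $s=2n+2-k$. We define $\cH^s_\delta$ and $\cH^s$ as in Section~\ref{sec:content}, with exponent $s$; any other normalization of $\cH^s$ multiplies both sides of the theorem by the same constant. For maps to $\R^k$, we now write
\[
M(f,K)=\int_{\R^k}\cH^s_\infty(f^{-1}(y)\cap K)\ud y.
\]
Lemma~\ref{lem:usc}, \eqref{eq:small}, and \eqref{eq:crude} hold with the same proofs, with the exponents $2$ and $2n$ replaced by $s$ and $k$.

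Let $P\subset\R^{2n}$ be a subspace of codimension $k$. Then $N=P\times\R$ is a dilation-invariant subgroup. Its Lebesgue measure $\cL_N$ is a Haar measure, and a ball of radius $r$ in $N$ has measure proportional to $r^s$. So $\cH^s$ is also a Haar measure on $N$, and $\cH^s=c(P)\cL_N$ with $0<c(P)<\infty$, as stated in Section~\ref{sec:intro-k}. The one additional ingredient that we need is an isodiametric inequality. Its proof follows Rigot \cite[Proposition 2.3]{Rigot}.

\begin{lemma}\label{lem:isodiam}
Every compact $E\subset N$ satisfies $\cH^s(E)\le(\diam E)^s$. Consequently, $\cH^s=\cH^s_\infty$ on subsets of $N$.
\end{lemma}
\begin{proof}
Assume that $\cH^s(E)>0$, and let $\alpha=(\diam E)^s/\cH^s(E)$. This ratio is the same for all copies $qS_r(E)$ with $q\in N$ and $r>0$. Let $U\ne\emptyset$ be bounded and open in $N$, and let $\delta>0$. By Vitali's theorem, $U$ contains finitely many disjoint balls of $N$ of diameter less than $\delta$ that fill at least half of its measure. Placing a copy of $E$ in each ball, we fill a fraction of $U$ that is bounded below in terms of $E$ alone. The rest of $U$ is open, so we can repeat the process, and we exhaust $U$ up to an $\cH^s$--null set by disjoint copies of $E$ of diameter less than $\delta$. Hence $\cH^s_\delta(U)\le\alpha\cH^s(U)$, and letting $\delta\to0$ gives $\alpha\ge1$. The second claim follows by summing the first over a cover.
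\end{proof}

If $L\from\R^{2n}\to\R^k$ is linear with kernel $P$, then the fibers of $L\pi$ are the cosets $qN$. Left translation from $N$ to $qN$ preserves $\cH^s$, and it preserves Lebesgue measure because it is a shear followed by a Euclidean translation. So Lemma~\ref{lem:isodiam} and Fubini's theorem give
\begin{equation}\label{eq:linear}
M(L\pi,B_1(\zero))=\cJ(L)|B_1(\zero)|.
\end{equation}
If $L$ is not surjective, both sides vanish. By Lemma~\ref{lem:usc}, $\cJ$ is therefore upper semicontinuous, and so it is Borel and locally bounded.

\begin{prop}\label{prop:key-k}
Let $g$, $\eta$, and $K$ be as in Proposition~\ref{prop:key}, and let $L\from\R^{2n}\to\R^k$ be linear and surjective. Then
\[
M(L(\pi+g),K)\ge\cJ(L)\Big((1-C\sqrt\eta)|K|-C\int_\HH\|\Dh g\|^2\Big).
\]
\end{prop}
\begin{proof}
Let $P=\ker L$. Composing $L$ with an invertible linear map $T$ of $\R^k$ multiplies both sides by $|\det T|$, so we may assume that $L$ is the orthogonal projection onto $P^\perp\cong\R^k$. Then $\cJ(L)=c(P)$. We use the notation of Section~\ref{sec:key}, so that $f=\pi+g$. For $y\in P^\perp$, let
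\[
\sigma_y=\int_P\nu_{y+v}\ud v.
\]
This is a measure on $(Lf)^{-1}(y)$.

Let $r>0$, and let $E\subset(Lf)^{-1}(y)$ be a nonempty compact set of diameter at most $r$. Let $t=r^2$ and $E'=\Phi_t(E)$. By Lemma~\ref{lem:flow}, $\diam E'\le(1+C\eta)r$ and $Lf_t=y$ on $E'$. Fix $p\in E'$, and define $\Psi\from E'\to N$ by
\[
\Psi(q)=\big(f_t(q)-f_t(p),\,z(p^{-1}q)\big).
\]
The vertical slice of $\Psi(E')$ over $w-f_t(p)$ is $z(p^{-1}(E'\cap f_t^{-1}(w)))$. As in Section~\ref{sec:conclusion}, Lemma~\ref{lem:one-scale} applies to $f_t$. Its first part, \eqref{eq:dominated}, and Fubini's theorem give
\[
\sigma_y(E)\le\int_P\lambda_{t,y+v}(E')\ud v\le(1+C\eta)\cL_N(\Psi(E')).
\]
For $q\in E'$, the vector $e=g_t(q)-g_t(p)$ has length $O(\eta r)$, and
\[
(p^{-1}q)^{-1}\Psi(q)=\big(e,\,-\tfrac12\omega(\pi(p^{-1}q),e)\big).
\]
By \eqref{eq:dist}, $d(p^{-1}q,\Psi(q))\lesssim\sqrt\eta\,r$, so $\diam\Psi(E')\le(1+C\sqrt\eta)r$. Lemma~\ref{lem:isodiam} now gives $c(P)\sigma_y(E)\le(1+C\sqrt\eta)r^s$. Summing over covers, we get
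\[
c(P)\sigma_y(K)\le(1+C\sqrt\eta)\,\cH^s_\infty((Lf)^{-1}(y)\cap K).
\]
Since $\int\sigma_y(K)\ud y=\int\nu_w(K)\ud w$, the proposition follows from \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $g$, $K$, and $B$ be as in Corollary~\ref{cor:rough}, and let $L$ be surjective. Applying Proposition~\ref{prop:key-k} and Lemma~\ref{lem:usc} to the approximations $u_j$ from the proof of that corollary, we obtain
\begin{equation}\label{eq:rough-k}
M(L(\pi+g),K)\ge\cJ(L)\big(|K|-C\sqrt\eta\,|B|\big).
\end{equation}

Now let $f\from\HH\to\R^k$ be Lipschitz, let $p$ be as in Lemma~\ref{lem:pieces}, and let $L=\Dh f_p$. We claim that
\begin{equation}\label{eq:density-k}
\lim_{r\to0}\frac{M(f,B_r(p))}{|B_r(p)|}=\cJ(L).
\end{equation}
Since $s+k=2n+2$, the upper bound follows from \eqref{eq:linear} and the blow-up in the proof of Proposition~\ref{prop:density}. For the lower bound, we may assume that $L$ has a right inverse $R$. Then $f=L(\pi+g)$ with $g=R(f-Df_p)$. For every small $\eta>0$, this $g$ is $\eta$--Lipschitz on a closed set $A$ of density $1$ at $p$. We apply \eqref{eq:rough-k} with $K=A\cap B_r(p)$, let $r\to0$, and then let $\eta\to0$. This proves \eqref{eq:density-k}.

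The function $\cJ(\Dh f)$ is bounded and measurable. The covering argument of Section~\ref{sec:reduction} therefore applies word for word, with $\cH^s$, $\cJ(\Dh f)$, and \eqref{eq:density-k} in place of $\cH^2$, $|\Jh f|$, and Proposition~\ref{prop:density}.
\end{proof}

\end{document}
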